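\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title[Connectivity of the entropy spectrum]{A short proof that the entropy spectrum is path-connected and locally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The \emph{growth rate} of an interval map $f$ is the exponential $s(f) := e^{h(f)}$ of its
topological entropy. For a real quadratic polynomial $f_c(z) := z^2 + c$ which is
\emph{superattracting}, meaning that $0$ is periodic, the growth rate is an algebraic integer.
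Thurston \cite{Th} plotted the Galois conjugates of these numbers and discovered
the following fractal set.

\begin{definition}
The \emph{entropy spectrum} $\Sigma$ is the smallest closed subset of $\mathbb{C}$ which contains
every Galois conjugate of $s(f_c)$, for every superattracting $f_c$ with $c$ real.
\end{definition}

This note gives a new proof of the following theorem of Tiozzo \cite{Ti1}.

\begin{theorem} \label{main}
The entropy spectrum is path-connected and locally connected.
\end{theorem}

The original proof has three substantial ingredients. It shows by covering estimates that
$\Sigma$ contains an annulus around the unit circle. It produces irreducible kneading polynomials
from the density of dominant strings \cite{Ti2}, and uses tuning to lift paths
across small Mandelbrot sets. Finally, inside the unit disk it quotes Bousch's theorem
\cite{B1}, \cite{B2} on zeros of series with coefficients $\pm 1$.
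Dominant strings remain the basic tool in later work \cite{BDLW}, \cite{LW}, \cite{Wu},
and an annulus is a hypothesis of Nakajima's general connectivity criterion \cite{Nak}.
We need none of these results, because of three observations.

\begin{enumerate}
\item Eisenstein's condition on a periodic word survives cyclic rotation. Hence we never have to
construct a kneading sequence directly: we construct a periodic orbit, and read
it from its point closest to $0$ (sections \ref{s:irred} and \ref{s:outside}).
\item Period doubling provides radial segments in $\Sigma$ across the unit circle
(section \ref{s:circle}). These can take the place of the annulus.
\item One lemma about lexicographically least series gives connectivity, as well as local connectivity
on both sides of the circle (section \ref{s:top}). Paths then come from general topology.
\end{enumerate}

Apart from the theorems of Eisenstein and Hurwitz, we quote only two classical facts:
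the reduction from quadratic maps to tent maps (Theorem \ref{MT}) and Sierpi\'nski's criterion
(Theorem \ref{sierpinski}). We do not reprove that $\Sigma$ contains an annulus.

\subsection*{Acknowledgements}
The following ideas are borrowed. The description of $\Sigma$ in Proposition \ref{description}
is essentially that of \cite[\S 5, \S 7.2]{Ti1}; see \cite{LW} for a version with tent maps.
From \cite{Ti1} we also take the construction in section \ref{s:inside}, the extraction of roots
by renormalization, the idea of following zeros in the direction of increasing entropy, and the use
of Eisenstein's criterion, which is credited there to B. Poonen.
Linking cylinders by series with common zeros, and counting components by counting zeros, go back to
Bousch \cite{B1}, \cite{B2}, Odlyzko--Poonen \cite{OP} and Bandt \cite{Ba}; see also \cite{Nak}.
The facts in section \ref{s:knead} are classical, and so is the growth of intervals
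used in Lemma \ref{density} (compare \cite{Wi}).

\section{Kneading theory of tent maps} \label{s:knead}

We identify a finite or infinite word $\epsilon_0 \epsilon_1 \dots$ in the signs $\pm 1$ with the
polynomial or series $\sum \epsilon_n t^n$. Infinite words carry the product topology and the
lexicographic order, with $-1 < +1$. Let $\cL$ be the compact set of infinite words with
$\epsilon_0 = +1$. The \emph{cylinder} $[w]$ consists of the elements of $\cL$ with prefix $w$;
it is clopen, and it is an interval for the order. The \emph{normalized shifts} of
$\phi = \sum \epsilon_n t^n$ are the series
$$\phi^{[n]}(t) := \epsilon_n \sum_{j \geq 0} \epsilon_{n+j} t^j \in \cL \qquad (n \geq 0).$$

Let $\D$ be the open unit disk. For $\cF \subseteq \cL$ we set
$$Z(\cF) := \{ z \in \D \ : \ \phi(z) = 0 \textup{ for some } \phi \in \cF \};$$
all points of this set have modulus at least $1/2$. For series with coefficients bounded by $1$,
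coefficientwise convergence implies locally uniform convergence in $\D$.
Thus $Z(\cF)$ is closed in $\D$ when $\cF$ is compact. Moreover, by Hurwitz's theorem,
if $\phi_k \to \phi \neq 0$ then each zero of $\phi$ in $\D$ is a limit of zeros of $\phi_k$.

A \emph{slope} is a number $s \in (1, 2]$. The \emph{tent map} of slope $s$ is
$T_s(x) := |sx - 1|$. We call $s$ \emph{periodic} if the turning point $1/s$, or equivalently its image $0$,
is periodic under $T_s$. The next statement combines the semiconjugacy to a map of constant slope
with the fullness of the quadratic family.

\begin{theorem}[{\cite[Theorems 7.4 and 12.1]{MT}, \cite[Chapter II]{dMvS}}] \label{MT}
The growth rates of superattracting real quadratic polynomials are exactly the number $1$ and the periodic slopes.
\end{theorem}

Put $\epsilon(x) := +1$ for $x \geq 0$ and $\epsilon(x) := -1$ for $x < 0$, and consider the map
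$$L_s(x) := sx - \epsilon(x) \qquad (x \in \mathbb{R}).$$
It preserves $[-1, 1]$, it is odd away from $0$, and $|L_s(x)| = T_s(|x|)$.
The \emph{itinerary} of $x$ is the word with letters $\epsilon(L_s^n(x))$, $n \geq 0$.
It is a non-decreasing function of $x$, because both branches of $L_s$ increase.

Given an infinite word $\phi = \sum \epsilon_n t^n$ and a slope $s$, the numbers
\begin{equation} \label{orbit}
x_n := \sum_{j \geq 0} \epsilon_{n+j} s^{-j-1}
\end{equation}
form the only bounded solution of $x_{n+1} = s x_n - \epsilon_n$. So if $\phi$ is the itinerary
of a point of $[-1, 1]$, they are the orbit of that point. Conversely, we say that $\phi$ is
\emph{realized at $s$} if $\epsilon_n x_n > 0$ for all $n$. In this case $\phi$ is the itinerary of $x_0$,
and $\phi^{[n]}$ is the itinerary of $|x_n|$.

The \emph{kneading series} $K_s \in \cL$ is the itinerary of $0$, and we denote by $\cK$ the closure of
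$\{ K_s : 1 < s \leq 2 \}$. By \eqref{orbit} we have $K_s(1/s) = 0$. If $0$ has least period $p$, then
$K_s(t) = P_s(t)/(1 - t^p)$ for a word $P_s$ of length $p$. Note also that
$$K_2(t) = 1 - t - t^2 - \dots = \frac{1 - 2t}{1 - t}$$
is the least element of both $\cL$ and $\cK$.

\begin{lemma} \label{doubling}
If $s \leq \sqrt{2}$, then $K_s(t) = (1 - t) K_{s^2}(t^2)$. If $q$ is a power of $2$ and $s^q \leq 2$, then
$K_s(t)$ and $K_{s^q}(t^q)$ have the same zeros in $\D$, and $s$ is periodic whenever $s^q$ is.
\end{lemma}

\begin{proof}
Let $s \leq \sqrt 2$ and $|x| \leq 1$. Since $s(s-1) < 1$, the points $(s-1)x$ and $L_s((s-1)x)$ have opposite
signs $\epsilon$. Hence $L_s^2((s-1)x) = (s-1) L_{s^2}(x)$. Applying this along the orbit of $0$ gives the formula
and the case $q = 2$. The general case follows by induction.
\end{proof}

\begin{lemma} \label{monotone}
The map $s \mapsto K_s$ is non-increasing and continuous from the left. For $s < 2$, its right limit $K_{s+}$
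vanishes at every zero of $K_s$ in $\D$.
\end{lemma}

\begin{proof}
The map $\phi(t) \mapsto (1-t)\phi(t^2)$ preserves order, so by Lemma \ref{doubling} it suffices to check
monotonicity for $\sqrt{2} \leq s < s' \leq 2$. Let $x_n$, $x_n'$ be the two orbits of $0$, and put
$d_n := (x_n - x_n')/(s' - s)$. Both itineraries begin with $+-$. We claim that if they agree before
index $n \geq 2$, then
$$2 d_n - x_n \geq \frac{1}{s-1},$$
and in particular $d_n \geq 0$. For $n = 2$ the left side is $s + 1$, and the claim says $s^2 \geq 2$.
If the itineraries also share the letter $\epsilon_n$, then $d_{n+1} = s' d_n - x_n \geq s d_n - x_n$, so
$$2 d_{n+1} - x_{n+1} \geq s(2 d_n - x_n) - (2 x_n - \epsilon_n) \geq \frac{s}{s-1} - 1 = \frac{1}{s-1}.$$
Thus $x_n \geq x_n'$ at the first disagreement, if there is one, and $K_s \geq K_{s'}$.

Now let $s$ be any slope, let $\phi = \sum \epsilon_n t^n$ be a one-sided limit at $s$, and define $x_n$ by \eqref{orbit}.
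Passing to the limit gives $x_0 = 0$ and $\epsilon_n x_n \geq 0$. So $\phi$ can first differ from $K_s$ only at a
return of the orbit to $0$, where $K_s$ has the letter $+1$. Therefore $\phi \leq K_s$, with equality if $s$ is not periodic.
The left limit is also at least $K_s$, hence equal to it. If $s$ is periodic and $x_n = 0$, then the $p$ letters
starting at index $n$ form the word $\epsilon_n P_s$, and $x_{n+p} = 0$. Hence
$\phi(t) = P_s(t) \sum_j \epsilon_{jp} t^{jp}$, which vanishes at the zeros of $K_s$.
\end{proof}

\section{Irreducible words} \label{s:irred}

\begin{definition}
A finite word $W$ beginning with $+$ is \emph{good} if
\begin{enumerate}
\item[(i)] its length $p \geq 4$ is a power of $2$, and $W(1) \equiv 2 \pmod 4$;
\item[(ii)] the periodic word $W^\infty$ is the least of its normalized shifts.
\end{enumerate}
\end{definition}

\begin{lemma} \label{good}
Let $W$ be good, and let $q \geq 1$ be a power of $2$. Then the inverses of all roots of $W(t^q)$ belong to $\Sigma$.
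\end{lemma}

\begin{proof}
For the word $W^\infty$, formula \eqref{orbit} reads
$$x_n = \frac{1}{1 - s^{-p}} \sum_{j = 0}^{p-1} \epsilon_{n+j} s^{-j-1}.$$
This word is realized at $s = 2$, where the first term of the sum outweighs the others. It is not realized for $s$ near $1$,
since there all $x_n$ have the sign of $W(1)$, while by (i) both signs occur in $W$.
Let $\lambda$ be the largest slope at which it is not realized.
For $s > \lambda$, condition (ii) and the monotonicity of itineraries give $0 \leq x_0 \leq \epsilon_n x_n$ for all $n$.
These inequalities persist at $s = \lambda$, where they force $x_0 = 0$ and $|x_{n+1}| = T_\lambda(|x_n|)$.
So $W(1/\lambda) = 0$ and $\lambda$ is periodic. By Lemma \ref{doubling}, $\lambda^{1/q}$ is periodic as well.

Modulo $2$ we have $W(t) \equiv (t-1)^{p-1}$, hence $W(t^q) \equiv (t-1)^{q(p-1)}$. As $W(1) \equiv 2 \pmod 4$,
Eisenstein's criterion in the variable $t - 1$ shows that $W(t^q)$ is irreducible. The inverses of its roots are
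therefore the conjugates of $\lambda^{1/q}$, and Theorem \ref{MT} applies.
\end{proof}

\section{Inside the disk: prescribing a suffix} \label{s:inside}

\begin{proposition} \label{inside}
We have $Z(\cL) \subseteq \Sigma$.
\end{proposition}

\begin{proof}
Let $v$ be the prefix of length $n$ of some $\phi \in \cL$, and let $\tilde v$ be $v$ read backwards. Consider
$$W := {+}\, \underbrace{{-} \cdots {-}}_{m}\, {+}\ \eta\ \tilde v,$$
choosing $m > n + 3$ so that the length is a power of $2$, and then the sign $\eta$ so that $W(1) \equiv 2 \pmod 4$.
A normalized shift which is at most $W^\infty$ must begin with a plus followed by $m$ minuses. The only runs of $m$ equal
letters in $W^\infty$ are the copies of the displayed one, so such a shift equals $W^\infty$, and $W$ is good.
By Lemma \ref{good}, all roots of the reversed word $\widetilde W$ lie in $\Sigma$.
Since $\widetilde W$ begins with $v$, we conclude by letting $n \to \infty$ and applying Hurwitz's theorem.
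\end{proof}

\section{Outside the disk: prescribing a prefix} \label{s:outside}

\begin{lemma} \label{density}
If $s > \sqrt{2}$, then every prefix $w$ of $K_s$ is a prefix of a good word.
\end{lemma}

\begin{proof}
Put $\alpha := 1/(s+1)$. The map $L_s$ exchanges $\alpha$ and $-\alpha$, so $\alpha$ has itinerary $(+-)^\infty$.
We first find two orbits in $(-1, 1) \setminus \{0\}$ which land on this cycle.

One starts at $(1 + \alpha)/s$, which is less than $1$ because $s^2 > 2$. Its itinerary is ${+}(+-)^\infty$.

For the other, take $J_0 = (0, \delta) \subseteq (0, 1)$ so short that the itineraries of all its points begin with $w$.
Let $J_{n+1} \subseteq (-1, 1)$ be the image under $L_s$ of a longest component of $J_n \setminus \{0\}$.
If no two consecutive intervals contained $0$, we would have $|J_{n+2}| \geq \frac{s^2}{2} |J_n|$ for all $n$,
which is absurd. So $0 \in J_n \cap J_{n+1}$ for some $n$. Then $J_{n+1}$ contains $0$ and has $1$ or $-1$ as an endpoint,
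so it contains $\alpha$ or $-\alpha$. Pulling this point back to $J_0$ gives the second orbit.
Its itinerary can be written $u(+-)^\infty$, where $u$ begins with $w$.

We now join these orbits into a periodic one. Choose $j \in \{0, 1, 2, 3\}$ with $u(1) + j \equiv 2 \pmod 4$, and let
$$W := u\, a_0\, ({+}\,a_1) \cdots ({+}\,a_j), \qquad a_i := (+-)^{m_i}.$$
Then $W(1) \equiv 2 \pmod 4$. In particular $W$ has even length, so the length can be made a power of $2$ with all $m_i$
as large as we like. We claim that for large $m_i$ the numbers \eqref{orbit} attached to $W^\infty$ satisfy
\begin{equation} \label{strict}
0 < \epsilon_n x_n < 1 \qquad \textup{for all } n.
\end{equation}
At a letter of $u$, or at one of the $j$ inserted letters, $x_n$ converges as $\min m_i \to \infty$ to the corresponding point of one of our two
orbits, so \eqref{strict} holds there. At a letter of some $a_i$ we have $\epsilon_{n+1} = -\epsilon_n$, hence
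$\epsilon_n x_n = (1 - \epsilon_{n+1} x_{n+1})/s$, and \eqref{strict} passes from $n+1$ to $n$. This proves the claim.

Let $V^\infty$ be the least normalized shift of $W^\infty$. Up to sign, $V$ is a cyclic rotation of $W$, so $V$ is good.
By \eqref{strict}, $V^\infty$ is the itinerary of a positive point, whence
$$K_s \leq V^\infty \leq W^\infty.$$
Both outer words begin with $w$, and therefore so does $V$.
\end{proof}

\begin{proposition} \label{outside}
The set $Z(\cK)^{-1} := \{ 1/z : z \in Z(\cK) \}$ is contained in $\Sigma$.
\end{proposition}

\begin{proof}
By Hurwitz's theorem it is enough to treat a zero $z \in \D$ of some $K_s$. Let $q$ be the power of $2$ with
$\sqrt{2} < s^q \leq 2$. By Lemma \ref{doubling}, $z$ is a zero of $K_{s^q}(t^q)$. By Lemma \ref{density}, this series is a
limit of polynomials $W(t^q)$ with $W$ good. Hurwitz's theorem and Lemma \ref{good} give $1/z \in \Sigma$.
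\end{proof}

\section{Segments across the circle} \label{s:circle}

\begin{lemma} \label{segments}
If $q \geq 1$ is a power of $2$ and $\zeta^q = 1$, then $\Sigma$ contains the segment
$\{ r \zeta : 2^{-1/q} \leq r \leq 2^{1/q} \}$. In particular, $\Sigma$ contains $[1/2, 2]$ and the unit circle $S^1$.
\end{lemma}

\begin{proof}
Let $1 < s \leq 2^{1/q}$. Since $K_{s^q}(s^{-q}) = 0$, Lemma \ref{doubling} shows that $K_s$ vanishes at $\zeta^{\pm 1}/s$.
So $\zeta/s \in \Sigma$ by Proposition \ref{inside}, and $s \zeta \in \Sigma$ by Proposition \ref{outside}.
The rest follows because $\Sigma$ is closed.
\end{proof}

\begin{proposition} \label{description}
We have $\Sigma = Z(\cL) \cup S^1 \cup Z(\cK)^{-1}$.
\end{proposition}

\begin{proof}
The right side is compact, and we have shown that it lies in $\Sigma$. By Theorem \ref{MT}, it remains to see that it contains
each conjugate $z$ of a periodic slope $s$. From $P_s(1/s) = 0$ we get $P_s(1/z) = 0$. If $|z| > 1$, then $K_s(1/z) = 0$.
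If $|z| < 1$, then $z$ is a root of the reversed word $\widetilde{P}_s$, hence a zero of $\pm \widetilde{P}_s^{\,\infty} \in \cL$.
\end{proof}

\section{$\Sigma$ is path-connected and locally connected} \label{s:top}

\subsection{Least series and connectivity}

\begin{lemma} \label{least}
Let $\cF$ be $\cL$ or $\cK$, and let $\cN := \cF \cap [w]$. Every non-empty compact set $A \subseteq Z(\cN)$ which is open
in $Z(\cN)$ contains a zero of the least element of $\cN$.
\end{lemma}

\begin{proof}
Let $\cA \neq \emptyset$ be the set of series in $\cN$ with a zero in $A$. It is closed because $A$ is compact, and open in $\cN$ by
Hurwitz's theorem. We must show that $\min \cN \in \cA$.

Let $\cF = \cL$. If $\cA \neq \cN$, then by compactness there is a longest word $v$ with prefix $w$ such that $[v]$ meets both $\cA$
and $\cN \setminus \cA$. One of the cylinders $[v+]$, $[v-]$ then lies in $\cA$, and the other misses $\cA$. But if $n$ is the length of $v$,
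the series
$$\frac{v(t)}{1 - t^n} \in [v+] \qquad \textup{and} \qquad \frac{v(t)}{1 + t^n} \in [v-]$$
have the same zeros in $\D$. This contradiction shows that $\cA = \cN$.

Let $\cF = \cK$. Being open, $\cA$ contains some $K_\mu$; put $s := \sup \{ \mu : K_\mu \in \cA \}$. We use Lemma \ref{monotone}.
By left continuity, $K_s \in \cA$. Suppose that $K_\mu \in \cN$ for some $\mu > s$. Then $K_{s+}$ lies between $K_\mu$ and $K_s$,
hence in $\cN$. It vanishes at the zeros of $K_s$, hence lies in $\cA$. As $\cA$ is open, this contradicts the choice of $s$.
So $K_s$ is the least of the $K_\mu$ in $\cN$, and since these are dense in $\cN$, we get $K_s = \min \cN$.
\end{proof}

\begin{proposition} \label{connected}
The set $\Sigma$ is connected.
\end{proposition}

\begin{proof}
Otherwise some non-empty clopen set $A \subseteq \Sigma$ misses the connected set $S^1 \cup [1/2, 2] \subseteq \Sigma$.
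By Proposition \ref{description}, the sets $A \cap \D$ and $A^{-1} \cap \D$ are compact, and open in $Z(\cL)$ and $Z(\cK)$ respectively.
Neither contains $1/2$, the only zero of $K_2 = \min \cL = \min \cK$. By Lemma \ref{least} with $w = +$, both are empty, a contradiction.
\end{proof}

\subsection{Covering by small connected sets}

We shall verify the following criterion.

\begin{theorem}[{\cite{Si}; \cite[Theorems 8.4 and 8.23]{Nad}}] \label{sierpinski}
Suppose that a compact connected metric space is, for each $\delta > 0$, a finite union of connected sets of diameter less than $\delta$.
Then it is locally connected and path-connected.
\end{theorem}

A space with more than $m$ components splits into $m + 1$ disjoint non-empty clopen sets. Consequently:
\begin{itemize}
\item[$(*)$] \emph{if a finite subset of a space meets every non-empty clopen set, then the space has finitely many components.}
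\end{itemize}

\begin{lemma} \label{cover}
For each $\delta > 0$, every compact subset of $\Sigma \setminus S^1$ is covered by finitely many connected subsets of $\Sigma$ of diameter
less than $\delta$.
\end{lemma}

\begin{proof}
Let $\cF$ be $\cL$ or $\cK$, and let $r < 1$. Inversion is Lipschitz on $\{|z| \geq 1/2\}$, so by Proposition \ref{description} it suffices to
cover $Z(\cF) \cap \{ |z| \leq r \}$ by finitely many arbitrarily small connected subsets of $Z(\cF)$.
Consider the compact set
$$\Gamma := \{ (\phi, z) \ : \ \phi \in \cF, \ |z| \leq r, \ \phi(z) = 0 \}.$$
Given $(\phi, z) \in \Gamma$, take a small open disk $D \ni z$ with $\overline{D} \subseteq \D$ such that $\phi$ has no zero on $\partial D$.
Then take a prefix $w$ of $\phi$ so long that no element of $\cN := \cF \cap [w]$ has a zero on $\partial D$.
The set $Y := Z(\cN) \cap D$ is compact and open in $Z(\cN)$. By Lemma \ref{least}, each of its non-empty clopen subsets contains one of the
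finitely many zeros of $\min \cN$ in $D$. By $(*)$, $Y$ has finitely many components.
Finitely many of the open sets $\cN \times D$ cover $\Gamma$, and the components of the corresponding sets $Y$ form the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta > 0$. The $q$ segments of Lemma \ref{segments} cut the annulus $\{ 2^{-1/q} \leq |z| \leq 2^{1/q} \}$ into $q$ closed boxes.
Choose the power $q$ of $2$ so large that each box has diameter less than $\delta$.
The part of $\Sigma$ outside the interiors of the boxes consists of the $q$ segments and a compact subset of $\Sigma \setminus S^1$.
By Lemma \ref{cover}, it is covered by finitely many connected sets $C_i \subseteq \Sigma$ of diameter less than $\delta$.

For a box $B$, let $E$ be the union of $\Sigma \cap B$ and those $C_i$ which meet $B$. Its diameter is less than $3 \delta$.
A clopen subset of $E$ which misses all these $C_i$ lies in the interior of $B$. It is then a proper clopen subset of $\Sigma$,
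so it is empty by Proposition \ref{connected}. Thus every non-empty clopen subset of $E$ meets, and hence contains, one of these $C_i$.
By $(*)$, $E$ has finitely many components.

The $C_i$ and the components of the $q$ sets $E$ form a finite cover of $\Sigma$ by connected subsets of diameter less than $3 \delta$.
Since $\Sigma$ is compact and connected, Theorem \ref{sierpinski} completes the proof.
\end{proof}

\end{document}
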